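# Invariant domains for hybrid schemes: a proof from a single boundary state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Cui, Abgrall and Wu showed that hybrid point-value and cell-average schemes on polygonal meshes preserve a convex invariant domain. We give a half-page, self-contained proof. If a new average were inadmissible, we would move the origin to the point where a segment towards it leaves the domain, and two inequalities would give a contradiction. The proof needs no half-space representation theorem and no decomposition of the update. It also works under a weaker time-step condition, which is sharp. The condition printed in the original statement needs a correction, which we make precise.

## 1. Known results and what is new

The result in question is [1, Theorem 2.8], together with its cell-average part [1, Theorem 2.9]. It extends the one-dimensional result of Abgrall, Jiao, Liu and Wu [2]. Four methods are known for results of this kind; see also the survey [11].

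1. **Decomposition into one-dimensional schemes** is due to Perthame and Shu [3], Zhang and Shu [4], and Zhang, Xia and Shu [6]. On general cells, Carlier and Renac [7] use an auxiliary "pseudo-equilibrium" state, constructed by iteration.
2. **Lax–Friedrichs splitting** gives a short proof when $u\pm F(u)n/\alpha$ is admissible for all admissible $u$; see Zhang [8]. This hypothesis already fails for linear advection with values in $[0,1]$.
3. **Outflow accounting**, due to Johnson and Rossmanith [10], compares the outflow of an affine functional with the content of the cell. Their standing assumptions include that the flux vanishes at the boundary of the invariant domain.
4. **Geometric quasilinearization**, due to Wu and Shu [9], represents the domain by its tangent half-spaces. This is the method of [1]. It is the simplest existing proof I know under the weak splitting hypothesis of that paper.

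The proof in [1] quotes the half-space representation and rewrites the update using two sub-states per quadrature node. It then compares their coefficients, estimates each sub-state up to a correction term, and cancels the corrections around the cell.

**The simplification.** One boundary state suffices, and the flux can be made to vanish at that state. The hypothesis then forces the correction term to be zero, and the update can be estimated as it stands.

Examining an exit point is a classical device for invariant regions [12], and the final accounting follows the idea of [10]. Like [1], we use a tangent plane and the fact that the weighted normals of a cell sum to zero. What is new is the reduction that makes the other steps unnecessary.

The proof is Section 3, and it depends on no other result. The later sections add the following.

- Section 4 shows that our time-step condition is sharp and compares it with those of [1].
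- Section 5 treats general numerical fluxes, using a single auxiliary state and no half-spaces.
- Section 6 replaces the variational construction of the point map in [1, Theorem A.1] by an explicit radial map that needs less smoothness.

## 2. The theorem

Consider $\partial_tu+\nabla\cdot F(u)=0$ with $u\in\mathbb R^m$ and $x\in\mathbb R^d$. Write $F(u)n\in\mathbb R^m$ for the flux in direction $n$.

**The domain.** As in [1],
$$
\mathring G=\{u: g_j(u)>0\ \forall j\}
$$
is nonempty and open, with closure $G=\{u: g_j(u)\ge0\ \forall j\}$. Each $g_j$ is concave and $C^1$ near $G$.

The weak splitting hypothesis, (A5) in [1], provides a speed $a(u,n)\ge0$ with the following property. Whenever $z\in\partial G$, $g_j(z)=0$ and $\xi=\nabla g_j(z)$, there is a vector $\zeta\in\mathbb R^d$ such that
$$
|\xi\cdot F(u)n+\zeta\cdot n|\le a(u,n)\,\xi\cdot(u-z)
\qquad(u\in G,\ |n|=1). \tag{S}
$$

**The averages.** Fix a cell $K$ with average $\bar u$. Let $i=(e,\nu)$ run over its edge quadrature nodes. Node $i$ has outward unit normal $n_i$, inner trace $u_i$ and outer trace $v_i$. On the physical boundary, $v_i$ is prescribed.

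Let $\omega_{e,\nu}>0$ be the quadrature weights, which sum to one on each edge. Let $\lambda_{K,e}>0$ be the edge weights of [1], which sum to at most one. Put
$$
b_i=\frac{|e|\,\omega_{e,\nu}}{|K|},\qquad
\lambda_i=\lambda_{K,e}\,\omega_{e,\nu},\qquad
h_i=\frac{\lambda_i}{b_i},\qquad
\beta=1-\sum_i\lambda_i\ge0 .
$$
The divergence theorem gives
$$
\sum_i b_in_i=0. \tag{1}
$$
The update is
$$
\bar u^+=\bar u-\Delta t\sum_i b_i\widehat F_i, \tag{2}
$$
with the Lax–Friedrichs flux
$$
\widehat F_i=\tfrac12\big(F(u_i)+F(v_i)\big)n_i-\tfrac{\alpha_i}{2}(v_i-u_i),
\qquad \alpha_i\ge\max\{a(u_i,n_i),a(v_i,n_i)\}.
$$

The limited reconstruction is assumed admissible:
$$
u_i,v_i\in G,\qquad
\bar u=\sum_i\lambda_iu_i+\beta u^*\quad\text{for some }u^*\in G. \tag{L}
$$
For $\beta>0$ this is [1, (2.16)]. For $\beta=0$ the identity is the cell average decomposition of the limited reconstruction, which the proof in [1] also uses.

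**The point values.** Given a $C^1$ diffeomorphism $\Psi:\mathring G\to\mathbb R^m$, the point update is
$$
u_\sigma^+=\Psi^{-1}\big(\Psi(u_\sigma)+\Delta t\,D_\sigma\big). \tag{3}
$$
Here $D_\sigma$ may be any vector. In [1] it is $D\Psi(u_\sigma)$ applied to a finite combination of derivatives of reconstructions and boundary data, with matrix coefficients evaluated at $u_\sigma$. It is therefore defined whenever $u_\sigma\in\mathring G$.

**Theorem 1.** *Assume (S), assume (L) in every cell, and let all $u_\sigma\in\mathring G$. Suppose that at every node*
$$
\Delta t\,s_i\le h_i,\qquad\text{where } s_i=\tfrac12\big(\alpha_i+a(u_i,n_i)\big). \tag{C}
$$
*Then $\bar u^+\in G$ in every cell, and $u_\sigma^+\in\mathring G$ at every point.*

## 3. The proof

The point values (3) lie in $\mathring G$ because that is the range of $\Psi^{-1}$. Suppose that $\bar u^+\notin G$ in some cell.

**Step 1: put the origin at the exit point.** Take $c\in\mathring G$. The segment from $c$ to $\bar u^+$ meets $\partial G$ at a point $z$ strictly between its ends. Some $g_j$ vanishes at $z$. Put $\xi=\nabla g_j(z)$.

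Subtract $z$ from every state and $F(z)$ from the flux. The update (2) keeps its form by (1). Condition (L) keeps its form because its weights sum to one. In (S), only the constant $\zeta$ changes. So we may assume $z=0$ and $F(0)=0$.

Now (S) at $u=0$ gives $\zeta=0$. Concavity gives $\xi\cdot u\ge g_j(u)$ on $G$, and in particular $\xi\cdot c>0$. Since $\bar u^+$ is a negative multiple of $c$, we have
$$
\xi\cdot\bar u^+<0,\qquad\text{while}\qquad
\xi\cdot u\ge0,\quad |\xi\cdot F(u)n|\le a(u,n)\,\xi\cdot u\quad(u\in G). \tag{4}
$$

**Step 2: the cell cannot lose more than it holds.** By (4),
$$
2\,\xi\cdot\widehat F_i
\le\big(a(u_i,n_i)+\alpha_i\big)\,\xi\cdot u_i+\big(a(v_i,n_i)-\alpha_i\big)\,\xi\cdot v_i
\le 2s_i\,\xi\cdot u_i .
$$
Condition (C) says $\Delta t\,b_is_i\le\lambda_i$. Hence (2) and (L) give
$$
\xi\cdot\bar u^+\ \ge\ \xi\cdot\bar u-\sum_i\lambda_i\,\xi\cdot u_i\ =\ \beta\,\xi\cdot u^*\ \ge\ 0 .
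$$
This contradicts (4). ∎

The proof works in every dimension. It uses neither shape regularity nor convexity of the cells. Exactness of the quadrature rules plays no role beyond (L).

## 4. Comparison with the original statement

### 4.1 The time step

Two time-step conditions appear in [1]. Its proof, and all its mesh-specific corollaries, use
$$
\Delta t\,\alpha_i\le h_i, \tag{C$'$}
$$
which is [1, (5.2)]. Since $s_i\le\alpha_i$, condition (C′) implies (C). **Theorem 1 therefore contains everything that the proof in [1] establishes.**

The printed statements of Theorems 2.8 and 2.9 use instead
$$
\Delta t\le\min_K\frac{\mu_K}{2a_K},\qquad
\mu_K=\min_i h_i,\quad a_K=\max_i a(u_i,n_i). \tag{P}
$$
The proof in [1] asserts that (P) implies (C′). However, $a_K$ involves only the inner traces, whereas $\alpha_i$ must also dominate the speed of the outer trace.

Theorem 1 gives the conclusion under (P) whenever each node satisfies one of the following conditions.

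- **The viscosity satisfies $\alpha_i\le3a_K$.** Then $s_i\le2a_K$, so (C) holds.
- **The viscosity is minimal, and the edge is shared with a cell $K'$ having $\mu_{K'}\le3\mu_K$.** Here we take $a$ even in $n$, as it is in both models of [1]. Then (P) gives $\Delta t\,a(u_i,n_i)\le\mu_K/2$ and $\Delta t\,\alpha_i\le3\mu_K/2$, so (C) holds.

Some proviso is unavoidable, because the statement under (P) alone is false.

**Proposition 2.** *Condition (C) is sharp. Condition (P) does not imply $\bar u^+\in G$, even with minimal viscosity, and the constant $3$ in the proviso $\alpha_i\le3a_K$ cannot be increased.*

*Proof.* Take $G=[0,\infty)$, $F(u)=(u^2,0)$ and $\Psi=\log$. Then (S) holds with $\zeta=0$ and $a(u,n)=u\,|n\cdot(1,0)|$.

Let the mesh be the single cell $[0,1]^2$. Use biquadratic reconstruction, Simpson's rule on the edges, and the weights $\lambda_{K,e}=1/12$ of [1, §5.4].

At the midpoint of the right edge, set $u_i=1$ and $v_i=r\ge1$. This is permitted, since [1, Theorem 2.9] allows any admissible exterior state. Set all other traces and $u^*$ to zero, and define $\bar u$ by (L). The eight inner traces and this mean determine a biquadratic polynomial.

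At that midpoint the minimal viscosity is $r$, and
$$
\widehat F_i=\tfrac12(1+r^2)-\tfrac r2(r-1)=\tfrac12(1+r)=s_i .
$$
All other fluxes vanish, so
$$
\bar u^+=\frac23\Big(\frac1{12}-\Delta t\,\frac{1+r}{2}\Big).
$$
Thus $\bar u^+\in G$ exactly when (C) holds.

Here $a_K=1$ and $\mu_K=1/12$, so (P) allows $\Delta t=1/24$. This gives $\bar u^+=(3-r)/72$, which is negative for every $r>3$.

Finally, replace the zero states by a small $\varepsilon>0$. All point values then lie in $\mathring G$, condition (P) is unchanged, and $\bar u^+$ stays negative by continuity. ∎

### 4.2 The variants stated in [1]

**Practical point maps.** If $\Psi^{-1}$ is replaced by any map $\mathbb R^m\to G_{\rm pt}$, the new point values lie in $G_{\rm pt}$. The argument for the averages is unchanged.

**SSP Runge–Kutta methods.** Their stages are convex combinations of forward Euler steps. The conclusion therefore holds when (L) and (C) hold for each such step.

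**Strict admissibility.** Suppose $\bar u\in\mathring G$ and (C) is strict. A slightly longer step still ends in $G$, and (2) is affine in $\Delta t$, so $\bar u^+\in\mathring G$. The same conclusion holds under (C) if $\beta>0$ and $u^*\in\mathring G$: with the traces fixed, moving $u^*$ over a small ball moves $\bar u^+$ over a ball contained in $G$.

**The Euler equations.** The internal energy is not smooth at vacuum, so Step 1 does not literally apply. For traces with positive density and pressure, (4) can be checked directly, with no translation.

Write $u=(\rho,\rho V,E)$, and for $w\in\mathbb R^d$ put $\xi_w=(|w|^2/2,-w,1)$, as in [9]. Then
$$
\xi_w\cdot u=\frac p{\gamma-1}+\frac\rho2|V-w|^2,\qquad
\xi_w\cdot F(u)n=(V\cdot n)\,\xi_w\cdot u+p\,(V-w)\cdot n .
$$
So $\xi_w\cdot u\ge0$ on $G$. The arithmetic–geometric mean inequality gives
$$
p\,|V-w|\le\sqrt{\frac{(\gamma-1)p}{2\rho}}\;\xi_w\cdot u .
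$$
Hence the flux bound in (4) holds at the traces with $a=|V\cdot n|+\sqrt{\gamma p/\rho}$.

Conversely, suppose $\xi_w\cdot y\ge0$ for all $w$. Letting $|w|\to\infty$ shows that $y$ has nonnegative density. For $\varepsilon>0$, the state $y+\varepsilon(1,0,1)$ then has positive density and internal energy at least $\varepsilon$, so $y\in G$. Thus $\bar u^+\notin G$ gives $\xi_w\cdot\bar u^+<0$ for some $w$, and Step 2 applies unchanged.

## 5. General numerical fluxes

Remark 4.10 of [1] asserts, without proof, an extension to other fluxes that preserve $G$ in one dimension. We prove it when the speed bound is uniform on $G$, as for the usual monotone fluxes on an interval.

The decompositions in [3, 6, 7] route the fluxes through a state built from the old data in the cell. We use instead the point of $G$ nearest to the *new* average.

**Theorem 3.** *Let $G$ be any closed convex set, and let $\widehat F(u,u;n)=F(u)n$ on $G$. Suppose that there are numbers $s_i>0$ such that*
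$$
T_i(w,u,v):=u-s_i^{-1}\big(\widehat F(u,v;n_i)-\widehat F(w,u;n_i)\big)\in G
\qquad(w,u,v\in G).
$$
*If (L) holds and $\Delta t\,s_i\le h_i$, then the update (2) with $\widehat F_i=\widehat F(u_i,v_i;n_i)$ lies in $G$.*

*Proof.* Let $z$ be the point of $G$ nearest to $\bar u^+$. Put $t_i=\Delta t\,b_is_i\le\lambda_i$ and $t=\sum_it_i$. We have
$$
T_i(z,z,u_i)+T_i(z,u_i,v_i)=z+u_i-s_i^{-1}\big(\widehat F_i-F(z)n_i\big).
$$
Multiply by $t_i$, sum over $i$, and use (1), (2) and (L):
$$
\bar u^++tz=\beta u^*+\sum_i(\lambda_i-t_i)u_i+\sum_it_i\big[T_i(z,z,u_i)+T_i(z,u_i,v_i)\big].
$$
The weights on the right are nonnegative and sum to $1+t$, so $(\bar u^++tz)/(1+t)\in G$. The distance from this point to $\bar u^+$ is $\frac t{1+t}|z-\bar u^+|$. Since $z$ is nearest, $\bar u^+=z\in G$. ∎

The last step is a form of Rådström's cancellation law for convex sets [13]. For a flux with speed bound $\alpha$ and one-dimensional CFL number $c_0$, take $s_i=\alpha/c_0$. This gives the condition $\alpha\Delta t/h_i\le c_0$ announced in [1].

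## 6. Constructing the limiter and the point map

Like [1, Theorem 2.8], Theorem 1 assumes (L) and the existence of $\Psi$. Both can be arranged directly.

**The limiter** is that of Zhang and Shu [5]. Let $\bar u\in G$ and $\beta>0$. Given unlimited traces $y_i$, define $y^*$ by $\bar u=\sum_i\lambda_iy_i+\beta y^*$, and set
$$
u_i=\bar u+\theta(y_i-\bar u),\qquad u^*=\bar u+\theta(y^*-\bar u).
$$
The identity in (L) holds for every $\theta$. Choose the largest $\theta\in[0,1]$ for which these states lie in $G$. It exists because $\theta=0$ works and $G$ is closed.

**The point map** in [1, Theorem A.1] is the gradient of a barrier potential. It requires $C^2$ constraints, and its inverse is defined by a minimization in $m$ variables. The familiar radial stretching of a star-shaped set can be made explicit here. It requires only $C^1$ constraints and is inverted by solving one monotone scalar equation.

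**Proposition 4.** *Suppose there are finitely many constraints, and translate so that $0\in\mathring G$. Then*
$$
\Psi(u)=\phi(u)\,u,\qquad \phi(u)=1+|u|^2+\sum_j\frac1{g_j(u)},
$$
*is a $C^1$ diffeomorphism of $\mathring G$ onto $\mathbb R^m$ with globally Lipschitz inverse.*

*Proof.* Choose $r\in(0,1]$ such that $G$ contains the ball $|y|\le r$. For such $y$ and for $u\in\mathring G$, concavity gives
$$
0\le g_j(y)\le g_j(u)+\nabla g_j(u)\cdot(y-u).
$$
Minimizing over $y$ yields $g_j-u\cdot\nabla g_j\ge r|\nabla g_j|$. Since also $1+3|u|^2\ge2|u|$,
$$
\kappa:=\phi+u\cdot\nabla\phi
=1+3|u|^2+\sum_j\frac{g_j-u\cdot\nabla g_j}{g_j^2}
\ \ge\ \max\{1,\ r|\nabla\phi|\}.
$$

For a unit vector $q$, the set $\{t\ge0:tq\in\mathring G\}$ is an interval $[0,T)$. On it, $t\phi(tq)$ starts at zero and has derivative $\kappa\ge1$. It tends to infinity as $t\to T$, because either $T=\infty$ or some $g_j(tq)\to0$. So $\Psi$ maps the part of each ray inside $\mathring G$ bijectively onto the whole ray, and is therefore a bijection.

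The derivative $D\Psi=\phi I+u\,\nabla\phi^{\mathsf T}$ has inverse $\phi^{-1}(I-u\,\nabla\phi^{\mathsf T}/\kappa)$. The norm of this inverse is at most
$$
\frac{1+|u|/r}{1+|u|^2}\le1+\frac1{2r}.
$$
By the inverse function theorem, $\Psi^{-1}$ is $C^1$ with bounded derivative on $\mathbb R^m$. ∎

Multiplying $\Psi$ by $1+1/(2r)$ makes the inverse 1-Lipschitz, as in [1]. The remaining requirement in [1], that $\Psi(u)$ satisfy the transformed equation for smooth solutions $u$, is the chain rule.
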